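\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\sinc}{sinc}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Kc}{K_{\textup{critical}}}
\newcommand{\gmin}{\gamma_{\textup{min}}}
\newcommand{\gmax}{\gamma_{\textup{max}}}
\newcommand{\wmin}{\omega_{\textup{min}}}
\newcommand{\wmax}{\omega_{\textup{max}}}
\newcommand{\wavg}{\omega_{\textup{avg}}}
\newcommand{\tavg}{\theta_{\textup{avg}}}

\title{A One-Stage Proof of the Critical Coupling Theorem\\ for Kuramoto Oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D\"orfler and Bullo proved that Kuramoto oscillators synchronize for every choice of natural frequencies in a given interval exactly when the coupling strength exceeds the length of that interval. Their theorem also gives a region of attraction, an ultimate level of phase cohesiveness, and convergence rates. The known proofs have two stages: a nonsmooth Lyapunov argument first drives the phases into a quarter circle, and a separate argument then proves convergence there. We prove the whole theorem in one stage, from two short lemmas. First, two test oscillators enclose the population and show that arcs are invariant. Second, a bound on the chords of the sine function shows that two solutions approach each other whenever the lengths of their arcs add up to less than $\pi$. This single estimate yields the phase-locked state, its stability, its region of attraction, and both convergence rates. Necessity follows from one oscillator running against all others. Beyond calculus, the proof uses only comparison of scalar differential equations and Banach's fixed point theorem.
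\end{abstract}

\section{Introduction}

In the model of Kuramoto \cite{Kur}, $n\ge2$ oscillators with phases $\theta_i\in\mathbb T^1$ and natural frequencies $\omega_i\in\R$ interact with strength $K>0$ according to
\begin{equation}\label{eq:K}
\dot\theta_i=\omega_i-\frac Kn\sum_{j=1}^n\sin(\theta_i-\theta_j),\qquad i\in\{1,\dots,n\}.
\end{equation}
Differences among the natural frequencies pull the phases apart, and the coupling draws them together. The survey \cite{DB14} describes the applications and the large literature on this competition.

\subsection*{The Critical Coupling Strength}

Suppose that the natural frequencies are only known to lie in an interval $[\wmin,\wmax]$. The main result of D\"orfler and Bullo \cite[Theorem 4.1]{DB11} says that synchronization can be guaranteed precisely when $K$ exceeds
\[
\Kc=\wmax-\wmin .
\]
In that case the equation $\sin\gamma=\Kc/K$ has two solutions $\gmin<\pi/2<\gmax$ in $[0,\pi]$. Phases that start inside an arc of length $\gmax$ lock into an arc of length $\gmin$.

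\subsection{Contributions}

We give a short and self-contained proof of this theorem, with all of its equivalences and quantitative statements. It simplifies the known proofs in three ways.

First, we remove the transient stage. Earlier proofs wait until the phases have entered a quarter circle, where the coupling has positive derivative. We use chord slopes in place of derivatives. The relevant slope is positive as soon as the arc lengths of the two solutions being compared add up to less than $\pi$. Since $\gmin+\gmax=\pi$, one estimate covers all of $\Delta(\gmax)$ from time zero. Its special cases give the existence and stability of the locked state and the two rates in the theorem.

Second, we remove the nonsmooth analysis. The phases stay between two auxiliary oscillators whose distance is a differentiable function of time, so there is no need to follow which oscillator leads or trails.

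Third, both converse implications are read from one scalar identity. No result on the number, location, or spectrum of the equilibria is needed.

Section \ref{sec:def} fixes the notions of synchronization and explains the idea for two oscillators. Section \ref{sec:review} reviews the existing proofs and credits the ingredients of ours. Section \ref{sec:main} states and proves the theorem, and Section \ref{sec:concl} concludes.

\subsubsection*{Notation}
Let $\mathbb T^1=\R/2\pi\mathbb Z$. For $\gamma\in[0,\pi]$, the set $\bar\Delta(\gamma)\subset\mathbb T^n$ consists of the arrays whose angles all lie in one closed arc of length $\gamma$, and $\Delta(\gamma)$ of those whose angles all lie in the interior of such an arc. For $x\in\R^n$ we write $\|x\|$ for the Euclidean norm, $x_{ij}=x_i-x_j$, and $D(x)=\max_i x_i-\min_i x_i$. Finally, $\one=(1,\dots,1)$, $\wavg=\frac1n\sum_i\omega_i$, and $\sinc\gamma=\sin(\gamma)/\gamma$ with $\sinc 0=1$.

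\section{Phase Cohesiveness, Synchronization, and Centered Coordinates}\label{sec:def}

We use the terminology of \cite{DB11}. A solution of \eqref{eq:K} is \emph{phase cohesive} if it stays in $\bar\Delta(\gamma)$ for all $t\ge0$, for some $\gamma<\pi$. It \emph{synchronizes exponentially} if it is phase cohesive and its frequencies $\dot\theta_i(t)$ converge exponentially to a common constant. The magnitude of the \emph{order parameter} is $r(\theta)=\frac1n|\sum_j e^{\mathrm i\theta_j}|$.

If $\theta(0)\in\bar\Delta(\gamma)$, we represent the initial angles by real numbers in an interval of length $\gamma$ and continue them continuously in time. Summing \eqref{eq:K} shows that their average is $\tavg(t)=\tavg(0)+\wavg t$. The \emph{centered phases} $x=\theta-\tavg\one$ evolve in the hyperplane $H=\{x\in\R^n:\sum_i x_i=0\}$ according to
\begin{equation}\label{eq:x}
\dot x_i=f_i(x):=\Omega_i-\frac Kn\sum_{j=1}^n\sin x_{ij},\qquad \Omega_i=\omega_i-\wavg .
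\end{equation}
The vector field $f$ is globally Lipschitz. Arcs correspond to the compact sets
\[
P(\gamma)=\{x\in H: D(x)\le\gamma\}.
\]
Indeed, $x(t)\in P(\gamma)$ implies $\theta(t)\in\bar\Delta(\gamma)$. Conversely, if $\gamma<\pi$ and $\theta(t)\in\bar\Delta(\gamma)$ for all $t\ge0$, then $x(t)\in P(\gamma)$ for all $t\geq0$, because the continuous function $x_{ij}(t)$ cannot pass between components of $[-\gamma,\gamma]+2\pi\mathbb Z$.

An equilibrium $x^*$ of \eqref{eq:x} gives a \emph{synchronized trajectory} $x^*+(c+\wavg t)\one$ of \eqref{eq:K}. As in \cite{DB11}, stability is understood up to a common rotation: the trajectory is \emph{locally exponentially stable} if $x^*$ is so in $H$.

\begin{example}[\bf Two oscillators]\label{ex:two}
Let $n=2$, $\omega=(\wmax,\wmin)$, and $K>\Kc$. The difference $z=\theta_1-\theta_2$ satisfies $\dot z=\Kc-K\sin z$. For $z\ne\gmin$ this reads
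\[
\frac{d}{dt}(z-\gmin)=-K\,\frac{\sin z-\sin\gmin}{z-\gmin}\,(z-\gmin).
\]
The tangent slope $\cos z$ becomes negative beyond $\pi/2$, so nearby solutions separate there. But the chord slope in the display stays positive for all $z\in{]\gmin,\gmax[}$, so the distance to the equilibrium decreases on this whole range. We will use the same observation for $n$ oscillators.
\end{example}

\section{A Review of Existing Proofs}\label{sec:review}

\subsection{Two-Stage Arguments}

The proof in \cite{DB11}, which builds on \cite{CS,HHK} among others, first bounds the upper Dini derivative of the phase diameter. This shows that certain arcs are invariant and that the phases reach an arc shorter than $\pi/2$ in finite time. From then on the frequencies obey a time-varying consensus system with positive weights, whose algebraic connectivity gives the rate. A second consensus system treats identical oscillators. For the stable locked state, the proof appeals to a finiteness theorem for equilibria \cite{BB}. For the converses it uses results on phase-locked states from \cite{AR,MS,vHW}.

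Choi, Ha, Jung, and Kim \cite{CHJK} obtain the formation and orbital stability of locked states with the help of an $\ell^1$-contraction estimate. Carrillo et al.\ \cite{CCHKK} extend this contraction to transport distances for the kinetic equation. These works are the closest to ours. They too begin by showing that the diameter falls below $\pi/2$, and they apply the contraction after that time.

\subsection{Ingredients of the Present Proof}

The inequality $\sin p+\sin q\ge\sin(p+q)$ behind Lemma \ref{lem:inv} is the one used in \cite{DB11}, as is the idea of testing necessity on two groups of oscillators. Passive oscillators that feel the mean field without contributing to it appear, for a different purpose, in \cite{PGP}. Quadratic Lyapunov functions and fixed point arguments for \eqref{eq:K} are found in \cite{JMB,CS}. Obtaining an equilibrium from a contracting flow, and comparing a solution with its time translates, are standard devices.

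Chord bounds for the sine around an equilibrium are the sector bounds of power system analysis. Vu and Turitsyn use the sign of the chord slope beyond $\pi/2$ in \cite{VT16}. In \cite{VT17} they combine a quadratic Lyapunov function with the constant that we denote by $m(\pi/2,\beta)$, assuming that an equilibrium is given.

What we have not seen before is the enclosure by two test oscillators, and the use of a single estimate with two different arc lengths to obtain every convergence statement of the theorem.

\section{Necessary and Sufficient Conditions for Synchronization}\label{sec:main}

Fix $n\ge2$, $K>0$, and $\wmin\le\wmax$. Call $\omega$ \emph{admissible} if $\omega\in[\wmin,\wmax]^n$.

\begin{theorem}[\bf D\"orfler and Bullo \cite{DB11}]\label{thm:main}
For the model \eqref{eq:K}, statements (i), (ii), and (iii) are equivalent:
\begin{enumerate}
\item[(i)] $K>\Kc=\wmax-\wmin$;
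\item[(ii)] there is $\Gamma\in{]\pi/2,\pi]}$ such that, for every admissible $\omega$, every solution starting in $\Delta(\Gamma)$ synchronizes exponentially;
\item[(iii)] there is $\Gamma\in{[0,\pi/2[}$ such that, for every admissible $\omega$, the set $\bar\Delta(\Gamma)$ contains a locally exponentially stable synchronized trajectory.
\end{enumerate}
Suppose that they hold, and define $\gmin\in{[0,\pi/2[}$ and $\gmax\in{]\pi/2,\pi]}$ by $\sin\gmin=\sin\gmax=\Kc/K$. Then $\gmax$ is the largest possible $\Gamma$ in (ii), and $\gmin$ is the smallest possible $\Gamma$ in (iii). Moreover, for every admissible $\omega$:
\begin{enumerate}
\item[1)] {\bf phase cohesiveness:} $\bar\Delta(\gamma)$ is positively invariant for all $\gamma\in[\gmin,\gmax]$, and solutions starting in $\Delta(\gmax)$ approach $\bar\Delta(\gmin)$;
\item[2)] {\bf order parameter:} along these solutions $r(\theta(t))$ has a limit $r_\infty$, and
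\[
1\ge r_\infty\ge\cos\frac{\gmin}2=\sqrt{\frac{1+\sqrt{1-(\Kc/K)^2}}{2}}\,;
\]
\item[3)] {\bf frequency synchronization:} their frequencies converge to $\wavg$, and a solution that stays in $\bar\Delta(\gamma)$ with $\gamma<\pi/2$ satisfies
\[
\|\dot\theta(t)-\wavg\one\|\le e^{-K\cos(\gamma)t}\,\|\dot\theta(0)-\wavg\one\|;
\]
\item[4)] {\bf phase synchronization:} if all $\omega_i$ are equal and $\theta(0)\in\bar\Delta(\gamma)$ with $\gamma<\pi$, then
\[
\|\theta(t)-\tavg(t)\one\|\le e^{-K\sinc(\gamma)t}\,\|\theta(0)-\tavg(0)\one\|.
\]
\end{enumerate}
\end{theorem}

Statement (ii) survives a decrease of $\Gamma$ and statement (iii) an increase. The extremal property above is therefore the sense in which $\Kc/K$ determines the two arc lengths in \cite{DB11}.

The proof uses two lemmas. The first confines solutions to arcs, and the second compares two confined solutions. We recall the scalar \emph{comparison principle}: if $g(t,s)$ is $L$-Lipschitz in $s$, and if $\dot u\le g(t,u)$ and $\dot v\ge g(t,v)$ on $[0,T]$ with $u(0)\le v(0)$, then $u\le v$ on $[0,T]$. (On any interval where $u>v$ the function $e^{-Lt}(u-v)$ is nonincreasing, so it cannot have risen from zero.)

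\begin{lemma}[\bf Invariant arcs]\label{lem:inv}
If $\gamma\in[0,\pi]$ and $K\sin\gamma\ge D(\omega)$, then $P(\gamma)$ is positively invariant under \eqref{eq:x}.
\end{lemma}

\begin{proof}
Fix a solution with $x(0)\in P(\gamma)$, and regard its mean field $F(t,s)=\frac Kn\sum_k\sin(x_k(t)-s)$ as a given function. It is $K$-Lipschitz in $s$, and $\dot x_i=\Omega_i+F(t,x_i)$. Let the same field drive a slowest and a fastest test oscillator:
\begin{align*}
\dot a&=\min\nolimits_i\Omega_i+F(t,a), & a(0)&=\min\nolimits_i x_i(0),\\
\dot b&=\max\nolimits_i\Omega_i+F(t,b), & b(0)&=\max\nolimits_i x_i(0).
\end{align*}
By comparison, $a\le x_k\le b$ for all $k$ and all $t\ge0$. So $p_k=b-x_k$ and $q_k=x_k-a$ are nonnegative and add up to $d=b-a$. As long as $d\le2\pi$, we have
$\sin p_k+\sin q_k-\sin d=4\sin\frac{p_k}2\sin\frac{q_k}2\sin\frac d2\ge0$, and hence
\[
\dot d=D(\omega)-\frac Kn\sum_{k=1}^n(\sin p_k+\sin q_k)\le D(\omega)-K\sin d .
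\]
The constant $\gamma$ satisfies the reverse differential inequality, and $d(0)\le\gamma$. By comparison, $d\le\gamma$ on every interval $[0,T]$ on which $d\le2\pi$. Thus $d$ never reaches $2\pi$, and $D(x(t))\le d(t)\le\gamma$ for all $t\ge0$.
\end{proof}

For $\alpha,\beta\in[0,\pi]$, let $m(\alpha,\beta)$ be the slope of the chord of the sine between $\alpha$ and $\beta$:
\[
m(\alpha,\beta)=\int_0^1\cos\bigl(s\alpha+(1-s)\beta\bigr)\,ds=
\begin{cases}\dfrac{\sin\alpha-\sin\beta}{\alpha-\beta},&\alpha\ne\beta,\\[2mm] \cos\alpha,&\alpha=\beta.\end{cases}
\]

\begin{lemma}[\bf Chord estimate]\label{lem:chord}
Let $\alpha,\beta\in[0,\pi]$. If two solutions of \eqref{eq:x} satisfy $x(t)\in P(\alpha)$ and $y(t)\in P(\beta)$ for all $t\ge0$, then
\[
\|x(t)-y(t)\|\le e^{-Km(\alpha,\beta)t}\,\|x(0)-y(0)\|.
\]
\end{lemma}

\begin{proof}
Put $u=x-y$ and $m=m(\alpha,\beta)$. The cosine is even and decreases on $[0,\pi]$, while $|x_{ij}|\le\alpha$ and $|y_{ij}|\le\beta$. Therefore
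\[
u_{ij}(\sin x_{ij}-\sin y_{ij})=u_{ij}^2\int_0^1\cos\bigl(sx_{ij}+(1-s)y_{ij}\bigr)\,ds\ge m\,u_{ij}^2 .
\]
We pair the terms $(i,j)$ and $(j,i)$, and use $\sum_{i,j}u_{ij}^2=2n\|u\|^2$ for $u\in H$, to get
\[
\frac{d}{dt}\|u\|^2=-\frac{2K}n\sum_{i,j}u_i(\sin x_{ij}-\sin y_{ij})
=-\frac Kn\sum_{i,j}u_{ij}(\sin x_{ij}-\sin y_{ij})\le-2Km\|u\|^2 .
\]
Hence $e^{2Kmt}\|u\|^2$ is nonincreasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\bf Sufficiency (i) $\Rightarrow$ (ii), (iii):}
Let $\omega$ be admissible. For $\gamma\in[\gmin,\gmax]$ we have $K\sin\gamma\ge\Kc\ge D(\omega)$, so $P(\gamma)$ is positively invariant by Lemma \ref{lem:inv}.

Let $\Phi_t$ be the flow of \eqref{eq:x}. By Lemma \ref{lem:chord} with $\alpha=\beta=\gmin$, the map $\Phi_1$ is a contraction of the nonempty compact set $P(\gmin)$, with factor $e^{-K\cos\gmin}<1$. It has a unique fixed point $x^*$ there. For $t\geq 0$, the point $\Phi_t(x^*)\in P(\gmin)$ is also fixed by $\Phi_1$, so it equals $x^*$. Thus $f(x^*)=0$.

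Now let $\gamma\in{]\gmin,\gmax[}$ and $x(0)\in P(\gamma)$. Lemma \ref{lem:chord} with $y\equiv x^*$, $\alpha=\gamma$, and $\beta=\gmin$ gives
\begin{equation}\label{eq:rate}
\|x(t)-x^*\|\le e^{-\lambda t}\,\|x(0)-x^*\|,\qquad \lambda=\frac{K\sin\gamma-\Kc}{\gamma-\gmin}>0 .
\end{equation}
Every solution starting in $\Delta(\gmax)$ is covered by some such $\gamma$. It stays in $\bar\Delta(\gamma)$, and $\dot\theta-\wavg\one=f(x)-f(x^*)$ decays exponentially because $f$ is Lipschitz. This proves (ii) with $\Gamma=\gmax$. Since $P(\pi/2)$ is a neighborhood of $x^*$ in $H$, the case $\gamma=\pi/2$ of \eqref{eq:rate} proves (iii) with $\Gamma=\gmin$.

\smallskip
{\bf Statements 1)--4):}
Statement 1) follows from the invariance of $P(\gamma)$ and from $x(t)\to x^*\in P(\gmin)$.

For 2), note that $r(\theta(t))=r(x(t))\to r(x^*)$. If $\mu$ is the midpoint of $[\min_j x_j^*,\max_j x_j^*]$, then $1\ge r(x^*)\ge\frac1n\sum_j\cos(x_j^*-\mu)\ge\cos(\gmin/2)$. The half-angle formula gives the stated value.

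For 3), the limit $\wavg$ was found above. To get the rate, apply Lemma \ref{lem:chord} with $\alpha=\beta=\gamma$ to the solutions $x(t+h)$ and $x(t)$, divide by $h$, and let $h\downarrow0$.

For 4), we have $D(\omega)=0$, so $P(\gamma)$ is invariant and $y\equiv0$ is a solution. Apply Lemma \ref{lem:chord} with $\alpha=\gamma$ and $\beta=0$, for which $m(\gamma,0)=\sinc\gamma$.

\smallskip
{\bf Necessity (ii) $\Rightarrow$ (i) and (iii) $\Rightarrow$ (i):}
We show that the arc length in either statement satisfies
\begin{equation}\label{eq:nec}
K\sin\Gamma\ge\Kc .
\end{equation}
Since $\Gamma\ne\pi/2$, this gives (i). It also gives $\Gamma\le\gmax$ in (ii) and $\Gamma\ge\gmin$ in (iii). Take $\omega=(\wmax,\wmin,\dots,\wmin)$. Then $\Omega_1=\frac{n-1}n\Kc$, so
\begin{equation}\label{eq:outlier}
\dot x_1=\frac1n\sum_{j=2}^n\bigl(\Kc-K\sin x_{1j}\bigr).
\end{equation}

If (iii) holds, some solution stays in $P(\Gamma)$ with $\Gamma<\pi/2$. Along it $x_1$ is bounded and $\dot x_1\ge\frac{n-1}n(\Kc-K\sin\Gamma)$, which forces \eqref{eq:nec}.

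Suppose that (ii) holds and \eqref{eq:nec} fails. Choose $\gamma\in{]\pi/2,\Gamma[}$ with $K\sin\gamma<\Kc$, and start from $\theta(0)=(\gamma,0,\dots,0)\in\Delta(\Gamma)$. By uniqueness of solutions, $x_2=\dots=x_n$ for all times. With $z=x_{12}$ we have $x_1=\frac{n-1}nz$, and \eqref{eq:outlier} becomes $\dot z=\Kc-K\sin z$. For $z\in[\gamma,\pi]$ the right-hand side is at least $\Kc-K\sin\gamma>0$, so $z$ reaches $\pi$ in finite time. Two oscillators are then antipodal, and the solution is not phase cohesive. This contradicts (ii).
\end{proof}

Estimate \eqref{eq:rate} adds to the theorem an explicit rate that is valid from time zero throughout $\Delta(\gmax)$, with prefactor one and independently of $n$. In this form the constant $\lambda$ cannot be increased: in Example \ref{ex:two} with $z(0)=\gamma$, the two sides of \eqref{eq:rate} have the same value and the same derivative at $t=0$.

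\subsection{Extension to time-varying natural frequencies}

Switching and slowly varying frequencies are discussed in \cite{DB11}. The two lemmas treat them together. Let $K>\Kc$, and let $\omega(t)$ be piecewise continuous and admissible at each time. The proof of Lemma \ref{lem:inv} applies with $\Omega_i(t)=\omega_i(t)-\wavg(t)$ and $D(\omega(t))\le\Kc$, and the frequencies cancel in the proof of Lemma \ref{lem:chord}. Hence the solution $y$ with $y(0)=0$ stays in $P(\gmin)$. Every solution starting in $P(\gamma)$, $\gamma\in{]\gmin,\gmax[}$, satisfies $\|x(t)-y(t)\|\le e^{-\lambda t}\|x(0)\|$ with $\lambda$ as in \eqref{eq:rate}. No dwell time and no bound on $\dot\omega$ is required.

\section{Conclusions}\label{sec:concl}

The sufficiency part of the critical coupling theorem reduces to the invariance of arcs and one chord estimate. The arc lengths $(\gmin,\gmin)$ produce the locked state, $(\gamma,\gmin)$ its stability and region of attraction, $(\gamma,\gamma)$ the rate $K\cos\gamma$, and $(\gamma,0)$ the rate $K\sinc\gamma$. Necessity needs only one fast oscillator.

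The test oscillators rely on a mean field common to the whole population, so other coupling graphs would need a different invariance argument. We have not considered the multi-rate models that are also studied in \cite{DB11}.

\end{document}
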